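\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{The irrationality of Cantor series involving powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC-Index: 11J72, 11N05, 11N36\\[3mm]

This note decides the rationality of a large class of Cantor series whose
numerators are polynomials in the $n$-th prime. The tools are sieve methods,
Pad\'e approximation, and a count of the patterns formed by consecutive prime
gaps.

Let $p_n$ be the $n$-th prime. Throughout, $(a_n)$ is a non-decreasing sequence
of positive integers, not all equal to $1$. For $P\in\Z[X]$ put
\[
S(P)=\sum_{n=1}^\infty\frac{P(p_n)}{a_1a_2\cdots a_n}.
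\]
We say that $S(P)$ \emph{telescopes} if $P(p_n)/(a_n-1)$ is constant for large
$n$. In that case $S(P)$ is rational, because
$\sum_{n\geq m}(a_n-1)/(a_m\cdots a_n)=1$.

For $a_n=n$, Erd\H os \cite{Erd58} announced the irrationality of all the
numbers $S(X^k)$ and published the case $k=1$. Schlage-Puchta
\cite[Theorem~3]{SP} proved that these numbers together with $1$ are linearly
independent. Our first result shows that no regularity of $a_n$ beyond
monotonicity is needed for this, and that $a_n$ may grow much more slowly than
any power of $n$.

\begin{Theo}\label{T1}
Suppose that $\log a_n/\log\log n$ is unbounded, and that
$a_n\leq n(\log n)^A$ for some $A$ and all large $n$. Then the numbers
\[
1,\qquad \sum_{n=1}^\infty\frac{p_n^k}{a_1\cdots a_n}\quad(k=0,1,2,\ldots)
\]
are linearly independent over $\Q$, unless there are $u,v\in\Q$ with
$a_n=up_n+v$ for all large $n$.
\end{Theo}

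In the excluded case there is a telescoping relation. Theorem~\ref{T1} follows
from a more precise statement for each degree.

\begin{Theo}\label{T2}
There is an absolute constant $C$ with the following property. Let $P\in\Z[X]$
have degree $k\geq1$. In each of the following cases, $S(P)$ is rational only
if it telescopes.
\begin{enumerate}
\item[(a)] $k=1$, and $a_n\geq C\log\log n$ infinitely often.
\item[(b)] $k=2$, and $a_n\geq(\log n)^{400}$ infinitely often.
\item[(c)] $k\geq2$, $a_n\geq(\log n)^{100k^2}$ infinitely often, and for some
$A$ we have $a_n\leq n(\log n)^A$ infinitely often.
\item[(d)] $a_n\geq n^{k-1}(\log n)^{k+1}$ infinitely often.
\end{enumerate}
\end{Theo}

For $P=X$, Erd\H os \cite{Erd58} obtained this conclusion when
$a_n\gg n(\log n)^{-A}$. Erd\H os and Straus \cite{ES} treated sequences with
$p_n=o(a_n^2)$ and $\liminf a_n/p_n=0$. The weakest growth condition known to
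us is $a_n/\log n\to\infty$, due to Han\v cl and Tijdeman \cite{HT}. For
$k\geq2$ we know of no earlier result for general monotone sequences of slow
growth.

One expects the conclusion of Theorem~\ref{T2} to hold with no growth condition
at all. This would include the irrationality of $\sum p_n^k/2^n$, a problem of
Erd\H os \cite{Erd88}, \cite[Problem~251]{Bloom}, which we do not solve. For
$k\geq3$ we also leave open the range between (c) and (d). For $k=1$, however,
a weak form of Cram\'er's conjecture allows us to reach constant sequences.

\begin{Theo}\label{T3}
There is an absolute constant $C'$ with the following property. Assume that
$p_{n+1}-p_n\leq(\log n)^A$ for all large $n$, where $A\geq1$. If $\deg P=1$
and $a_n>e^{C'A}$ for some $n$, then $S(P)$ is rational only if it telescopes.
In particular, under this assumption $\sum p_n/b^n$ is irrational for every
integer $b>e^{C'A}$.
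\end{Theo}

Theorems~\ref{T1} and~\ref{T2} are unconditional. We start from the integrality
of the tails of a rational Cantor series, as in \cite{ES, HT}. The use of an
upper bound sieve to rule out algebraic relations between consecutive prime
gaps is taken from \cite{SP}.

In what follows $x$ is a large integer, $L=\log x$, $\delta_n=p_{n+1}-p_n$, and
$\ell$ denotes a prime. We quote two results. The first is the case $B_3=1$ of
\cite[Theorem~3]{HB}, which extends \cite{BP}. The second consists of special
cases of the linear sieve and of the fundamental lemma, see
\cite[Chapters~6 and~12]{FI}.

\begin{lem}[Bombieri--Pila, Heath-Brown]\label{L:curve}
Let $Z\in\Q[X,Y]$ be irreducible over $\Q$ and of total degree $d$, and let
$1\leq H\leq E$. Suppose that $H=E$, or that $Y^d$ occurs in $Z$. Then for
every $\eta>0$ the number of integral zeros of $Z$ with $|X|\leq H$,
$|Y|\leq E$ is $O_{d,\eta}(H^{1/d}E^\eta)$.
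\end{lem}

\begin{lem}[Sieve of bounded dimension]\label{L:fund}
{\rm(i)} If $z$ is large and one residue class is removed modulo each prime
$\ell\leq z$, then every interval of length $K\geq z^3$ retains
$\asymp K/\log z$ integers.

{\rm(ii)} For large $R$ there are numbers $\beta_d\in[-1,1]$, supported on
squarefree $d\leq R^{30}$ with no prime factor above $R$, such that
$\beta_1=1$, $\sum_{d\mid n}\beta_d\geq0$ for all $n$, and
\[
\sum_d\beta_df(d)\ll\prod_{\ell\leq R}(1-f(\ell))
\]
uniformly for multiplicative $f$ with $0\leq f(\ell)\leq\min(1/2,3/\ell)$.
\end{lem}

We also need a bound for prime tuples of growing length.

\begin{lem}\label{L:tuples}
Put $z=(\log L)^3$ and $W=\prod_{\ell\leq z}\ell$. Let $1\leq J\leq2\log L$,
let $0\leq h_1<\dots<h_J\leq L^2$ be integers, and let $I\subset[x,\infty)$ be
an interval of length $|I|\geq x^{1/3}$. Then each residue class modulo $W$
contains at most
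\[
\frac{|I|}{W}\Big(\frac{C_1J\log z}{L}\Big)^J
\]
integers $t\in I$ for which all $t+h_j$ are prime. Here $C_1$ is absolute.
\end{lem}

\begin{proof}
Put $Q=x^{1/10}$ and $y=Q^{1/(4J)}$. Let $\nu(\ell)$ be the number of classes
modulo $\ell$ occupied by the $h_j$. We sift by the primes in $(z,y]$. Since
$W=x^{o(1)}$, the large sieve \cite[Theorem~7.14]{IK} gives the bound
$3|I|/(WG)$, where
\[
G=\sum_{d\leq Q}\ \prod_{\ell\mid d}\frac{\nu(\ell)}{\ell-\nu(\ell)}
\]
and $d$ runs over squarefree products of these primes. Without the condition
$d\leq Q$ the sum equals $G_\infty=\prod(1-\nu(\ell)/\ell)^{-1}$, and the
weighted mean of $\log d$ is
$\sum\nu(\ell)(\log\ell)/\ell\leq2J\log y=\frac12\log Q$. Hence
$G\geq G_\infty/2$.

Each difference $h_j-h_i$ has $O(\log L)$ prime factors, so
$\sum_\ell(J-\nu(\ell))\ll J^2\log L\ll z$. Therefore
\[
\log G_\infty\geq\sum_{z<\ell\leq y}\frac{J}{\ell}-O(1)
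\geq J\log\frac{\log y}{\log z}-O(J),
\]
and the lemma follows.
\end{proof}

From now on we assume that $S(P)$ is rational, where $P\neq0$ has degree $k$.
After multiplying $P$ by a non-zero integer, we may assume that $S(P)\in\Z$ and
that the leading coefficient $c$ of $P$ is positive. Implied constants may
depend on $P$, and $x$ is large in terms of $P$ and $(a_n)$. Put
\[
T_n=\sum_{j\geq0}\frac{P(p_{n+j})}{a_n\cdots a_{n+j}},\qquad U_n=T_{n+1}-T_n.
\]
Since $T_1=S(P)$ and
\begin{equation}\label{eq:rec}
T_{n+1}=a_nT_n-P(p_n),
\end{equation}
all $T_n$ and $U_n$ are integers. For large $n$ we have $a_n\geq2$ and
$0<T_n\ll p_n^k/a_n$.

If $a_n=a_{n+1}=b$, then
\begin{equation}\label{eq:Urec}
U_{n+1}=bU_n-\big(P(p_{n+1})-P(p_n)\big).
\end{equation}
If $a_n=\dots=a_{n+J}=b$, with $n$ large and $n+J\leq2x$, then iteration gives
\begin{align}
T_n&=\sum_{0\leq j<J}\frac{P(p_{n+j})}{b^{j+1}}+O(x^{k+1}b^{-J}),
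\label{eq:Texp}\\
U_n&=\sum_{0\leq j<J}\frac{P(p_{n+j+1})-P(p_{n+j})}{b^{j+1}}+O(x^{k+1}b^{-J}).
\label{eq:Uexp}
\end{align}

Finally, let $\Theta$ be a polynomial of degree $d$ and let $y_0<\dots<y_d$ be
integers. The leading coefficient of $\Theta$ equals
\begin{equation}\label{eq:Lag}
\sum_{i=0}^d\frac{\Theta(y_i)}{\prod_{j\neq i}(y_i-y_j)},
\end{equation}
and every denominator here divides $\prod_{i<j}(y_j-y_i)$.

The next four lemmas treat four ranges of growth. We begin with the fastest.

\begin{lem}\label{L:fast}
If $k\geq1$ and $a_x\geq x^{k-1}L^{k+1}$ for arbitrarily large $x$, then $S(P)$
telescopes.
\end{lem}

\begin{proof}
By the monotonicity of $(a_n)$ we have, for large $n$,
\begin{equation}\label{eq:Uup}
U_n\leq\frac1{a_n}\sum_{j\geq0}\frac{P(p_{n+j+1})-P(p_{n+j})}{2^j}.
\end{equation}
Let $x$ be as in the statement. The right-hand side is positive, and its sum
over $x\leq n<2x$ is $\ll(xL)^k/a_x\leq x/L$. Since $T_x\ll x/L$ and
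$T_{2x}>0$, it follows that $\sum_{x\leq n<2x}|U_n|\ll x/L$. Also, only
$O(x/L)$ of these $n$ have $\delta_n>L^2$.

Hence there is $n\in[x,2x)$ with $U_{n+i}=0$ and $\delta_{n+i}\leq L^2$ for
$0\leq i\leq k$. By \eqref{eq:rec}, $T_n$ divides
$P(p_n),\ldots,P(p_{n+k})$. By \eqref{eq:Lag} it divides
$c\prod_{i<j}(p_{n+j}-p_{n+i})\ll L^{k(k+1)}$. Thus
\[
a_{2x}\geq a_n\geq P(p_n)/T_n\gg x^kL^{-k^2}.
\]
In particular $2x$ again satisfies the hypothesis. By induction,
$a_n\gg n^k(\log n)^{-k^2}$ for all large $n$.

The prime number theorem with the classical error term gives
$\delta_n\ll n(\log n)^{-k^2-k}$. So the right-hand side of \eqref{eq:Uup} is
$O(1/\log n)$. The positive integers $T_n$ are therefore eventually
non-increasing, hence eventually constant, and \eqref{eq:rec} gives the claim.
\end{proof}

In the next two lemmas we have $a_{2x}\leq2x^{1/2}$. Put
$N=\lfloor x^{1/3}\rfloor$ and consider the intervals $[m,m+N]\subset[x,2x]$
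with $m\equiv x\pmod N$. The sequence $(a_n)$ is constant on all but at most
$2x^{1/2}$ of them. As $p_{2x}-p_x\sim xL$, at most $(\frac12+o(1))x/N$ of them
have $p_{m+N}-p_m>2NL$. So we can fix one with
\begin{equation}\label{eq:block}
a_m=a_{m+1}=\dots=a_{m+N}=:b,\qquad p_{m+N}-p_m\leq2NL.
\end{equation}

For $k=1$, rationality allows us to predict each prime from its predecessors
with an error of about $L/b$. This is what the sieve will forbid.

\begin{lem}\label{L:loglog}
Let $k=1$. If $C$ is a sufficiently large absolute constant, then no large $x$
satisfies $C\log L\leq a_x\leq a_{2x}\leq2x^{1/2}$.
\end{lem}

\begin{proof}
Suppose that $x$ does, and take $m,b$ as in \eqref{eq:block}. Put
$D=L/(C\log L)$, so that $D\geq L/b$. We apply \eqref{eq:Uexp} with
$\lfloor N/2\rfloor$ terms. This shows that $U_n>0$ for $m\leq n\leq m+N/2$,
and that
\[
\sum_{m\leq n\leq m+N/2}U_n\leq\frac{2cNL}{b-1}+o(1)\leq5cND.
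\]
Let $J=\lceil\log L\rceil$. Let $\cN$ be the set of $n\in[m,m+N/2-J]$ with
\[
U_n+\dots+U_{n+J}\leq40cJD,\qquad p_{n+J}-p_n\leq L^2.
\]
The first condition fails at most $N/4$ times and the second $o(N)$ times.
Hence $|\cN|\geq N/5$.

Let $z,W$ be as in Lemma~\ref{L:tuples}. We classify $n\in\cN$ by the value of
$U_n$, by the class $r$ of $p_n$ modulo $W$, and by the integers
$e_j=\lfloor U_{n+j}/(cD)\rfloor$, $1\leq j\leq J$. We have $U_n\leq L^2$ and
$\sum e_j\leq40J$, so there are at most $L^2W2^{41J}$ classes.

Fix a class and put $h_j=p_{n+j}-p_n$. If $h_1,\ldots,h_{j-1}$ are known, then
so is $U_{n+j-1}$, by \eqref{eq:Urec}. Then
\[
h_j=h_{j-1}+\frac{bU_{n+j-1}-U_{n+j}}{c}
\]
lies in a known interval of length $D$. Moreover $r+h_j$ is coprime to $W$. By
Lemma~\ref{L:fund}(i) there are at most $C_2D/\log z$ possibilities for $h_j$,
with $C_2$ absolute.

For each of the resulting tuples we count the primes $p_n\in[p_m,p_m+2NL]$ by
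Lemma~\ref{L:tuples}. This gives
\[
\frac N5\leq L^2W2^{41J}\Big(\frac{C_2D}{\log z}\Big)^J
\frac{2NL}{W}\Big(\frac{C_1J\log z}{L}\Big)^J
\leq2NL^3\Big(\frac{2^{42}C_1C_2}{C}\Big)^J.
\]
For $C=2^{42}e^4C_1C_2$ the right-hand side is at most $2N/L$, a contradiction.
\end{proof}

For $k\geq2$ the integrality of $T_n$ involves about $\log x/\log b$ consecutive
gaps, which may be far too many for a sieve. We show instead that a pattern of
gaps which recurs at short distances is determined by a short initial segment.
So there are few such patterns, and therefore they recur at still shorter
distances.

\begin{lem}\label{L:polylog}
Let $k\geq2$. No large $x$ satisfies
$L^{100k^2}\leq a_x\leq a_{2x}\leq2x^{1/2}$.
\end{lem}

\begin{proof}
Suppose that $x$ does, and take $m,b$ as in \eqref{eq:block}. Put $H=L^4$ and
$\kappa=k(k+1)/2$. Let $J$ be minimal with $b^J\geq x^{k+2}$; then $J\leq L$.
The \emph{word} of an index $n$ is $(\delta_n,\ldots,\delta_{n+J-1})$, and its
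\emph{double word} is $(\delta_n,\ldots,\delta_{n+2J-1})$.

Call $n$ \emph{good} if $m\leq n\leq m+N-2J$ and no entry of its double word
exceeds $H$. By \eqref{eq:block}, all but $O(N/L^2)$ indices in $[m,m+N]$ are
good. For $Y\geq2$, call $n$ \emph{$Y$-recurrent} if it is one of $k+1$
distinct good indices which have the same double word and whose primes lie in
an interval of length $Y$.

Let $n$ be $Y$-recurrent and put $h_j=p_{n+j}-p_n$. The polynomials
\[
\sum_{j<2J}\frac{P(X+h_j)}{b^{j+1}},\qquad
\sum_{j<2J}\frac{P(X+h_{j+1})-P(X+h_j)}{b^{j+1}}
\]
depend only on the double word of $n$. They have degrees $k$ and $k-1$. Their
leading coefficients are a number $\tau\in[c/b,2c/b]$ and $kc\theta_n$, where
\[
\theta_n=\sum_{j<2J}\delta_{n+j}b^{-j-1}.
\]
By \eqref{eq:Texp} and \eqref{eq:Uexp}, their values at the $k+1$ primes are
within $O(b^{-J}/x)$ of integers. By \eqref{eq:Lag}, each of $\tau$ and
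$kc\theta_n$ is within $O(b^{-J}/x)$ of a fraction with denominator at most
$Y^\kappa$. The fraction belonging to $\tau$ lies in $(0,3c/b)$. So the
existence of a $Y$-recurrent index implies
\begin{equation}\label{eq:bsmall}
b<3cY^\kappa.
\end{equation}

Next we claim that the word of a $Y$-recurrent index is determined by its first
$s=\lceil2\kappa\log Y/\log b\rceil$ entries. We may assume $s<J$. Let $n,n'$
be $Y$-recurrent with the same first $s$ entries. Then
\[
kc|\theta_n-\theta_{n'}|\leq2kcHb^{-s-1}\leq b^{-s}/2.
\]
The two corresponding fractions differ by less than $b^{-s}\leq Y^{-2\kappa}$,
so they are equal. Hence $\theta_n-\theta_{n'}\ll b^{-J}/x$. But if the words
first differed in a position $j<J$, we would have
\[
|\theta_n-\theta_{n'}|\geq b^{-j-1}\Big(1-\frac H{b-1}\Big)\geq\frac{b^{-J}}2.
\]
This proves the claim. Since $2\kappa\log H/\log b\leq1/16$, the $Y$-recurrent
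indices have at most $H^s\leq HY^{1/16}$ different words.

Let $\mathcal E(Y)$ be the number of indices in $[m,m+N]$ which are not
$Y$-recurrent. Suppose that $Y\leq N$, and consider a set of good indices with
at most $K$ different double words. Then all but $O(KNL/Y)$ of its elements are
$Y$-recurrent. Indeed, cover $[p_m,p_{m+N}]$ by $O(NL/Y)$ intervals of length
$Y$; for each interval and each double word there are at most $k$ exceptions.

We apply this observation twice. First take all good indices. Here
\[
K\leq H^{2J}\leq L^8x^{8(k+2)/(100k^2)}\leq L^8x^{0.08},
\]
and so
\begin{equation}\label{eq:start}
\mathcal E(Y)\ll N/L^2\qquad(N^{1/2}\leq Y\leq N).
\end{equation}
Then take those $n$ for which both $n$ and $n+J$ are $Y^2$-recurrent. This
omits at most $2\mathcal E(Y^2)$ indices, and now $K\leq(HY^{1/8})^2$. Hence
\begin{equation}\label{eq:step}
\mathcal E(Y)\leq2\mathcal E(Y^2)+O(N/L^2)\qquad(L^{15}\leq Y\leq N).
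\end{equation}

Starting from $Y=L^{15}$, we reach the range of \eqref{eq:start} after $t$
squarings, where $2^t\leq L$. Thus \eqref{eq:step} gives
$\mathcal E(L^{15})\ll N/L$. In particular an $L^{15}$-recurrent index exists.
Now \eqref{eq:bsmall} contradicts $b\geq L^{100k^2}$.
\end{proof}

In the remaining range $(a_n)$ need not be constant on long intervals.

\begin{lem}\label{L:middle}
Let $k\geq2$ and $A\geq1$. No large $x$ satisfies
$x^{1/2}\leq a_x\leq a_{2x}\leq xL^A$.
\end{lem}

\begin{proof}
Suppose that $x$ does. Let $J$ be a constant, to be chosen at the end, and let
$x$ be large in terms of $J$. In this proof, exponents written $O(1)$ depend on
$P$ and $A$ but not on $J$.

Call a rational number \emph{small} if its numerator and denominator are at
most $L^{O(1)}$ in absolute value. Call a polynomial small if it has small
coefficients and degree bounded in terms of $k$. There are $L^{O(1)}$ small
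polynomials, and the roots of a non-zero small polynomial in one variable have
modulus at most $L^{O(1)}$.

Put $\epsilon_i=a_{i+1}-a_i$, and
\[
H=L^{5/4},\qquad E=L^{A+1},\qquad D=2k(k+1),\qquad K=D+2k.
\]
Let $\cN$ be the set of $n\in[x,2x-J-K)$ such that $\delta_i\leq H$ and
$\epsilon_i\leq E$ for $n\leq i\leq n+J+K$. Then $|\cN|=x-o(x)$. By
Lemma~\ref{L:tuples}, applied with $J+1$ shifts and summed over the classes
modulo $W$, each value of the word $(\delta_n,\ldots,\delta_{n+J-1})$ occurs
for at most $xL^{1-J}$ indices $n\in\cN$. We shall show that, apart from $o(x)$
indices, only $L^{3J/4+O(1)}$ words occur. For large $J$ this is a
contradiction.

Let $n\in\cN$ and $n\leq i\leq n+J$. Define a formal power series in $1/Y$ by
\[
F_i(X,Y)=\sum_{j\geq0}\frac{P(X+p_{i+j}-p_i)}{\prod_{t=0}^j(Y+a_{i+t}-a_i)}
=\sum_{\mu\geq1}f_{i,\mu}(X)Y^{-\mu}.
\]
The $f_{i,\mu}\in\Z[X]$ have degree at most $k$, and they are small for
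$\mu\leq K$. We note that
\begin{equation}\label{eq:f23}
f_{i,2}=P(X+\delta_i),\qquad
f_{i,3}=P(X+\delta_i+\delta_{i+1})-\epsilon_iP(X+\delta_i).
\end{equation}
Let $1\leq K'\leq K$. Expand the first $K'$ terms of $T_i$ in powers of
$1/a_i$. The remaining terms sum to $T_{i+K'}/(a_i\cdots a_{i+K'-1})$, and so
\begin{equation}\label{eq:trunc}
T_i=\sum_{\mu\leq K'}f_{i,\mu}(p_i)a_i^{-\mu}
+O\big(x^kL^{O(1)}a_i^{-K'-1}\big).
\end{equation}

Choose a non-zero $Q_i\in\Z[Y]$ of degree at most $D$ such that the
coefficients of $Y^{-1},\ldots,Y^{-2k}$ in $Q_iF_i$ vanish. These are $D$
homogeneous linear equations with small coefficients in $D+1$ unknowns, so by
Cramer's rule we may take $Q_i$ small. The polynomial part $R_i\in\Z[X,Y]$ of
$Q_iF_i$ is then small too. By \eqref{eq:trunc} with $K'=K$,
\[
Q_i(a_i)T_i-R_i(p_i,a_i)\ll x^kL^{O(1)}a_i^{-2k-1}=o(1).
\]
The left-hand side is an integer, so it vanishes. Also $Q_i(a_i)\neq0$, since
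$a_i\geq x^{1/2}$. Thus $\Phi_i=R_i/Q_i$ satisfies $\Phi_i(p_i,a_i)=T_i$. By
\eqref{eq:rec}, for $n\leq i<n+J$ the point $(p_i,a_i)$ is a zero of the small
polynomial
\[
Z_i=Q_i(Y)Q_{i+1}(Y+\epsilon_i)
\big(\Phi_{i+1}(X+\delta_i,Y+\epsilon_i)-Y\Phi_i(X,Y)+P(X)\big).
\]
Every $n\in\cN$ falls under one of three cases.

\emph{Case 1: $Z_n,\ldots,Z_{n+J-1}$ all vanish identically.} The expansions of
$\Phi_i$ and $F_i$ agree up to $Y^{-2k}$. By \eqref{eq:f23}, $\Phi_i$ therefore
determines $\delta_i$. It also determines $\epsilon_i$, since $X^k$ has
coefficient $c(1-\epsilon_i)$ in $f_{i,3}$. The identity $Z_i=0$ then
determines $\Phi_{i+1}$. So the word of $n$ is determined by $\Phi_n$, and only
$L^{O(1)}$ words arise.

\emph{Case 2: some $(p_i,a_i)$ is a zero of a non-linear $\Q$-irreducible
factor of $Z_i\neq0$.} There are $L^{O(1)}$ possible factors. By
Lemma~\ref{L:curve}, each has $O(x^{3/5})$ integral zeros with coordinates at
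most $x^{11/10}$. So this case applies to $o(x)$ indices $n$.

\emph{Case 3: some $(p_i,a_i)$ is a zero of a linear factor of $Z_i\neq0$.} The
height of a factor of $Z_i$ in $\Z[X,Y]$ is at most a constant times the height
of $Z_i$, so we may take the factor small. It involves both variables, since
$p_i,a_i\geq x^{1/2}$. Thus $a_i=up_i+v_i$ with $u\neq0$ and $v_i$ small.
Because
\begin{equation}\label{eq:v}
v_{i+1}=v_i+\epsilon_i-u\delta_i,
\end{equation}
the same holds, with the same $u$, for all $i\in[n,n+J]$. In particular
$a_i\geq xL^{-O(1)}$.

Let $G_i\in\Q[X]$ be the polynomial part of
$\sum_{\mu\leq k}f_{i,\mu}(X)(uX+v_i)^{-\mu}$. It is small and has degree
exactly $k-1$. By \eqref{eq:trunc} with $K'=k$ we have
$T_i-G_i(p_i)\ll L^{O(1)}/x$. The left-hand side has denominator at most
$L^{O(1)}$, so $T_i=G_i(p_i)$. Hence
\begin{equation}\label{eq:G}
G_{i+1}(X+\delta_i)+P(X)=(uX+v_i)G_i(X)\qquad(n\leq i<n+J)
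\end{equation}
holds at $X=p_i$. Both sides are small, so it holds identically.

Suppose that $u$, $v_{i+1}$ and $G_{i+1}$ are given. Put $X=-v_i/u$ in
\eqref{eq:G} and use \eqref{eq:v}. We find that $(\delta_i,\epsilon_i)$ solves
the equation
\[
G_{i+1}(\zeta)+P(\zeta-\delta)=0,\qquad\text{where }
\zeta=(\epsilon-v_{i+1})/u.
\]
The polynomial $G_{i+1}(\zeta)+P(\xi)$ is irreducible. Indeed, give $\zeta$
weight $k$ and $\xi$ weight $k-1$. The part of highest weight is then
$(c/u)\zeta^{k-1}+c\xi^k$, which is irreducible because the exponents are
coprime. So our equation in $(\delta,\epsilon)$ is irreducible of degree $k$,
and it contains $\epsilon^k$.

By Lemma~\ref{L:curve}, the number of possibilities for
$(\delta_i,\epsilon_i)$ is $O(H^{1/2}E^\eta)$, which is at most $L^{3/4}$ if
$\eta$ is small. Each possibility determines $v_i$ and $G_i$, by \eqref{eq:v}
and \eqref{eq:G}. There are $L^{O(1)}$ choices for $(u,v_{n+J},G_{n+J})$.
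Working downwards from $i=n+J-1$, we obtain at most $L^{3J/4+O(1)}$ words.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2.]
Part (d) of Theorem~\ref{T2} is Lemma~\ref{L:fast}. In the other parts we may
therefore assume that $a_n<n^{k-1}(\log n)^{k+1}$ for all large $n$. Then (a)
follows from Lemma~\ref{L:loglog}, and (b) follows from (c).

Consider (c). If $a_n\geq n^{1/2}$ for all large $n$, choose a large $n$ with
$a_n\leq n(\log n)^A$. Then $x=\lfloor n/2\rfloor$ contradicts
Lemma~\ref{L:middle}, applied with $|A|+1$ in place of $A$.

Otherwise $a_n<n^{1/2}$ infinitely often. Choose a large $m$ with
$a_m\geq(\log m)^{100k^2}$, and let $x$ be the first of $m,2m,4m,\ldots$ with
$a_{2x}\leq2x^{1/2}$. Such an $x$ exists, because this inequality holds
whenever $2x\leq n<4x$ and $a_n<n^{1/2}$. Either $x=m$ or $a_x>x^{1/2}$. In
both cases $a_x\geq L^{100k^2}$, which contradicts Lemma~\ref{L:polylog}. This
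proves Theorem~\ref{T2}.

A linear relation between the numbers in Theorem~\ref{T1} yields some $P\neq0$
with $S(P)\in\Q$. If $k=0$, the positive integers $T_n\ll1/a_n$ tend to $0$,
which is impossible. If $k\geq1$, then $S(P)$ telescopes by (a) or (c). Hence
$a_n\asymp p_n^k$. The upper bound for $a_n$ forces $k=1$, and so
$a_n=up_n+v$ for all large $n$.
\end{proof}

Theorem~\ref{T3} requires two more lemmas. The first is the
Bombieri--Vinogradov theorem with a possible exceptional modulus removed, see
\cite[Chapter~28]{Dav} and \cite[proof of Theorem~3.2]{May}.

\begin{lem}[Bombieri--Vinogradov]\label{L:BV}
Put
\[
\Delta(q)=\max_{y\leq3x}\ \max_{(a,q)=1}
\Big|\pi(y;q,a)-\frac{\pi(y)}{\varphi(q)}\Big|.
\]
There is an absolute $c_0>0$, and for each large $x$ there is a number $B$,
equal to $1$ or to a prime, such that
\[
\sum_{q\leq x^{1/3},\ (q,B)=1}\Delta(q)\ll xe^{-c_0\sqrt L}.
\]
\end{lem}

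From here on $P$ is linear, and we use the letter $k$ for the size of a tuple.
A set of integers is \emph{admissible} if it omits a residue class modulo every
prime. The next lemma combines a version of Maynard's weights \cite{May}, the
second moment argument of Banks, Freiberg and Maynard \cite{BFM}, and the
device of \cite{BFT} for making primes consecutive. We give a proof because we
need the second moment with $k$ as large as a power of $L$.

\begin{lem}\label{L:cluster}
There are absolute constants $M\geq2$, $k_0$ and $\gamma>0$ such that the
following holds for large $x$. Let $\cH\subset[0,L^{1/100}]$ be admissible with
$k\geq k_0$ elements, partitioned into sets $\cH_1,\ldots,\cH_M$ of equal size.
Then there is $t\in(x,2x]$ such that every prime in $[t,t+L^{1/100}]$ lies in
$t+\cH$, and two of the sets $t+\cH_\nu$ each contain at least $\gamma\log k$
primes.
\end{lem}

\begin{proof}
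All implied constants in this proof are absolute and independent of $M$. Write
$\cH=\{h_1,\ldots,h_k\}$, $w=L^{1/10}$, $R=x^{1/100}$ and $\rho=(\log k)/k$.
With $B$ as in Lemma~\ref{L:BV}, let $W_0$ be the product of the primes
$\ell\leq w$ other than $B$. Let $\cQ$ be the set of primes in $(w,R]$ other
than $B$.

To each integer $h\in[0,L^{1/100}]\setminus\cH$ assign its own prime
$\ell_h\mid W_0$ with $\ell_h>L^{1/100}$. Since $\cH$ is admissible, there is
$t_0$ such that $\ell_h\mid t_0+h$ for all these $h$, while every $t_0+h_i$ is
coprime to $W_0$. Sums over $t$ will run over $t\in(x,2x]$ with
$t\equiv t_0\pmod{W_0}$. All such $t$ have the first required property.

\emph{The weights.} Put $\lambda=\eta\log R/(k\log k)$, where $\eta>0$ is a
small absolute constant. If $r$ is a squarefree product of primes from $\cQ$
with $\log r\leq\lambda\sqrt k$, let $g(r)=\min(1,\lambda/\log r)$, with
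$g(1)=1$. Otherwise let $g(r)=0$.

For $w\leq y\leq R$, the sum of $1/r$ over the squarefree products $r\leq y$ of
primes from $\cQ$ is $\asymp\log y/\log w$. The upper bound is Mertens'
theorem, and the lower bound follows on dividing $\sum_{r\leq y}\mu^2(r)/r$ by
$\prod_{\ell\mid W_0B}(1+1/\ell)$. By partial summation,
\[
A_1:=\sum_r\frac{g(r)}r\asymp\frac{\lambda\log k}{\log w},\qquad
A_2:=\sum_r\frac{g(r)^2}r\asymp\frac{\lambda}{\log w}.
\]

For $\ell\in\cQ$ put $\iota_\ell=i$ if $\ell\mid t+h_i$, and $\iota_\ell=0$ if
there is no such $i$. Define
\[
\psi_{\ell,i}=\frac{\one_{\iota_\ell=0}}{\ell-k}-\one_{\iota_\ell=i},\qquad
\Lambda=\sum_{\substack{r_1\cdots r_k\leq R\\ r_1\cdots r_k\text{ squarefree}}}
\ \prod_{i=1}^k\Big(g(r_i)\prod_{\ell\mid r_i}\psi_{\ell,i}\Big).
\]

\emph{Main terms.} Let $S\subset\{1,\ldots,k\}$ have $\sigma\leq2$ elements.
Let $\E_S$ denote expectation when the $\iota_\ell$ are independent, taking the
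value $0$ with probability $(\ell-k)/(\ell-\sigma)$ and each value
$i\in\{1,\ldots,k\}\setminus S$ with probability $1/(\ell-\sigma)$. We claim
that
\begin{equation}\label{eq:model}
\E_S\Lambda^2\asymp A_1^{2\sigma}A_2^{k-\sigma}
\asymp A_2^k\Big(\frac{\rho L}{\log w}\Big)^\sigma.
\end{equation}
We have
\[
\E_S\psi_{\ell,i}=\frac{\one_{i\in S}}{\ell-\sigma},\qquad
\E_S\psi_{\ell,i}\psi_{\ell,j}=\frac{\one_{i=j\notin S}}{\ell-\sigma}
+\frac1{(\ell-k)(\ell-\sigma)}.
\]
Write these as $\one_{i\in S}/\ell$ and $\one_{i=j\notin S}/\ell$ respectively,
plus remainders in $[0,4/\ell^2]$. Expand $\E_S\Lambda^2$ as a sum over two
tuples $(r_i)$, $(r_i')$. All terms are non-negative.

Let $\Sigma$ be the contribution of the terms that involve no remainder. In any
other term, delete from both tuples the primes at which a remainder is taken.
This preserves the summation conditions and does not decrease the values of
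$g$. Hence
\[
\Sigma\leq\E_S\Lambda^2\leq
\Sigma\prod_{\ell>w}\Big(1+\frac{4(k+1)^2}{\ell^2}\Big)\leq2\Sigma.
\]
Explicitly,
\[
\Sigma=\sum\ \prod_{i\notin S}\frac{g(r_i)^2}{r_i}
\prod_{i\in S}\frac{g(r_i)g(r_i')}{r_ir_i'}.
\]
Here the $k+\sigma$ variables are pairwise coprime, and
$\prod r_i,\prod r_i'\leq R$, where $r_i'=r_i$ for $i\notin S$.

Without these two conditions the sum is $A_1^{2\sigma}A_2^{k-\sigma}$. Dividing
by this number, we may regard the variables as independent random integers.
Each is divisible by a given $\ell\in\cQ$ with probability at most $1/\ell$,
since $g(\ell r)\leq g(r)$. So coprimality fails with probability
$O(k^2/w)=o(1)$. For $i\notin S$ the mean of $\log r_i$ is at most
$\lambda A_1/A_2\ll\lambda\log k$, and the other logarithms are at most
$\lambda\sqrt k$. So the size condition fails with probability $O(\eta)$.
Fixing $\eta$ small enough, we obtain \eqref{eq:model}.

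\emph{Sums over $t$.} Put $\Omega=xA_2^k/W_0$, so that $\Omega\geq xe^{-2w}$.
We show that, for $i\neq j$,
\begin{equation}\label{eq:moments}
\sum_t\Lambda^2\asymp\Omega,\qquad
\sum_{t+h_i\text{ prime}}\Lambda^2\gg\rho\,\Omega,\qquad
\sum_{t+h_i,\,t+h_j\text{ prime}}\Lambda^2\ll\rho^2\Omega.
\end{equation}

Substitute $\one_{\iota_\ell=0}=1-\sum_{j\geq1}\one_{\iota_\ell=j}$. Then
$\psi_{\ell,i}$ has constant term $1/(\ell-k)$, and its other coefficients have
total absolute value at most $2$. So $\Lambda^2$ is a linear combination of
indicator functions of residue classes, to squarefree moduli $d\leq R^2$
composed of primes from $\cQ$. The coefficients belonging to a modulus $d$ with
$\omega(d)$ prime factors have total absolute value at most
\[
(9k^2)^{\omega(d)}\prod_{\ell\in\cQ}\Big(1+\frac k{\ell-k}\Big)^2
\leq(9k^2)^{\omega(d)}L^{O(k)}.
\]
The sum of this over $d$ is at most $R^2L^{O(k^2)}\leq R^3$. The first sum in
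\eqref{eq:moments} is therefore $(x/W_0)\E_\emptyset\Lambda^2+O(R^3)$, as
required.

The second sum equals
\[
\frac{\pi(2x+h_i)-\pi(x+h_i)}{\varphi(W_0)}\,\E_{\{i\}}\Lambda^2
+O\Big(L^{O(k)}\sum_d(9k^2)^{\omega(d)}\Delta(dW_0)\Big).
\]
The main term is $\asymp\rho\,\Omega$ by \eqref{eq:model}. By the
Cauchy--Schwarz inequality, the trivial bound $\Delta(q)\ll x/q$ and
Lemma~\ref{L:BV}, the error is $\ll xL^{O(k^4)}e^{-c_0\sqrt L/2}$. This is
negligible, since $k\leq L^{1/100}+1$.

For the third sum let $S=\{i,j\}$. Put $\iota_\ell'=0$ if $\iota_\ell\in S$,
and $\iota'_\ell=\iota_\ell$ otherwise. Form $\Lambda'$ from the $\iota_\ell'$
as $\Lambda$ is formed from the $\iota_\ell$. Its expansion into residue
classes obeys the same bounds. With $\beta_d$ as in Lemma~\ref{L:fund}(ii), let
$\beta=\sum\beta_d$, where $d$ runs over the divisors of $(t+h_i)(t+h_j)$
composed of primes from $\cQ$. Then $\beta\geq0$. If $t+h_i$ and $t+h_j$ are
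prime, then $\beta=1$ and $\Lambda'=\Lambda$. So the third sum is at most
\[
\sum_t\Lambda'^2\beta=\frac x{W_0}\E_\emptyset(\Lambda'^2\beta)+O(R^{34}).
\]
Condition on all the $\iota_\ell'$. The events $\iota_\ell\in S$ remain
independent, and have probability $0$ or $2/(\ell-k+2)\leq3/\ell$. By
Lemma~\ref{L:fund}(ii), the conditional mean of $\beta$ is at most a constant
times the conditional probability that none of them occurs. Hence
\[
\E_\emptyset(\Lambda'^2\beta)\ll
\prod_{\ell\in\cQ}\Big(1-\frac2\ell\Big)\E_S\Lambda^2\ll\rho^2A_2^k.
\]
This proves \eqref{eq:moments}.

\emph{Conclusion.} Choose $t$ with probability proportional to $\Lambda^2$, and
let $N_\nu$ be the number of primes in $t+\cH_\nu$. By \eqref{eq:moments} there
are absolute $c_1,c_2>0$ with
\[
\E\sum_\nu N_\nu\geq c_1\log k,\qquad
\E\sum_\nu N_\nu(N_\nu-1)\leq\frac{c_2\log^2k}{M}.
\]
The second bound gives $\E\max N_\nu\leq1+\sqrt{c_2/M}\log k$. This is at most
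$\frac12c_1\log k$ if $M$ and $k_0$ are large. So for some $t$ we have
$\sum N_\nu-\max N_\nu\geq\frac12c_1\log k$. The lemma follows with
$\gamma=c_1/(2M)$.
\end{proof}

\begin{proof}[Proof of Theorem 3.]
Put $C'=3600(M+1)/\gamma$, and suppose that $S(P)$ is rational but does not
telescope. By Theorem~\ref{T2}(a) we have $a_n\ll\log\log n$. Hence there are
arbitrarily large $x$ such that $a_n$ has a constant value $b$ for
$x<p_n\leq4x$. Here $e^{C'A}<b\ll\log L$.

By \eqref{eq:Uexp} with $J=\lfloor x^{1/2}\rfloor$, we have
\begin{equation}\label{eq:Upos}
0<U_n=c\sum_{j<J}\delta_{n+j}b^{-j-1}+o(1)\qquad(x<p_n\leq3x),
\end{equation}
and all gaps occurring here are at most $L^A$. We shall find a run of gaps
divisible by a high power of $b$, followed by a run of much smaller gaps.

Let $K=b^s$ be the largest power of $b$ with $K^{2M+2}\leq L^{1/100}$. Then
$K\geq L^{1/(300(M+1))}$. Put $k=M\lfloor K^{1/4}\rfloor$, and for
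$1\leq\nu\leq M$ put
\[
q_\nu=K^{2(M+1-\nu)},\qquad o_1=0,\qquad o_{\nu+1}=o_\nu+Kq_\nu.
\]
Then $o_{M+1}\leq L^{1/100}$ and $o_{M+1}-o_{\nu+1}\leq2q_\nu/K$.

Choose $\cH_\nu\subset\{o_\nu+jq_\nu:0\leq j<K\}$ with $k/M$ elements, none of
them congruent to $1$ modulo any prime $\ell\leq k$. For $\ell\mid b$ this is
no restriction, and for $\ell\nmid b$ it excludes one class of $j$. So the
choice is possible by Lemma~\ref{L:fund}(i). The union of the $\cH_\nu$ is
admissible.

Lemma~\ref{L:cluster} gives $t$ and $\nu<\nu'$ such that $t+\cH_\nu$ and
$t+\cH_{\nu'}$ each contain at least $\Xi=\lceil\gamma\log k\rceil$ primes.
Since $\Xi\geq\frac\gamma4\log K=\frac\gamma4s\log b$, our choice of $C'$
ensures that
\[
\Xi>2Ms,\qquad b^\Xi\geq K^{(\gamma/4)\log b}\geq L^{A+2}.
\]

Let $p_n$ be the largest prime in $t+\cH_\nu$, and write $q_\nu=b^e$, so that
$e\leq2Ms$. The primes $p_{n-e},\ldots,p_n$ all lie in $t+\cH_\nu$. Hence
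$q_\nu$ divides $\delta_{n-e},\ldots,\delta_{n-1}$. Applying \eqref{eq:Urec}
$e$ times, we see that $q_\nu$ divides $U_n$. It therefore divides
$bU_n=U_{n+1}+c\delta_n$. Since $p_n\equiv t+o_{\nu+1}\pmod{q_\nu}$, it divides
\[
V=U_{n+1}+c\,(p_{n+1}-t-o_{\nu+1}).
\]

On the other hand, $p_{n+1},\ldots,p_{n+\Xi}$ lie in
$[t+o_{\nu+1},t+o_{M+1}]$, an interval of length at most $2q_\nu/K$. By
\eqref{eq:Upos},
\[
0<V\leq\frac{4cq_\nu}K+cL^Ab^{1-\Xi}+o(1)<q_\nu.
\]
This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFM} W. D. Banks, T. Freiberg, J. Maynard, On limit points of the
sequence of normalized prime gaps, \emph{Proc. London Math. Soc.} (3)
\textbf{113} (2016), 515--539.
\bibitem{BFT} W. D. Banks, T. Freiberg, C. L. Turnage-Butterbaugh, Consecutive
primes in tuples, \emph{Acta Arith.} \textbf{167} (2015), 261--266.
\bibitem{Bloom} T. F. Bloom, \emph{Erd\H os Problems},
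\texttt{https://www.erdosproblems.com}.
\bibitem{BP} E. Bombieri, J. Pila, The number of integral points on arcs and
ovals, \emph{Duke Math. J.} \textbf{59} (1989), 337--357.
\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, New York, 2000.
\bibitem{Erd58} P. Erd\H os, Sur certaines s\'eries \`a valeur irrationnelle,
\emph{Enseign. Math.} (2) \textbf{4} (1958), 93--100.
\bibitem{Erd88} P. Erd\H os, On the irrationality of certain series: problems
and results, in: \emph{New Advances in Transcendence Theory}, Cambridge Univ.
Press, 1988, 102--109.
\bibitem{ES} P. Erd\H os, E. G. Straus, On the irrationality of certain series,
\emph{Pacific J. Math.} \textbf{55} (1974), 85--92.
\bibitem{FI} J. Friedlander, H. Iwaniec, \emph{Opera de Cribro}, Amer. Math.
Soc., Providence, 2010.
\bibitem{HT} J. Han\v cl, R. Tijdeman, On the irrationality of Cantor series,
\emph{J. Reine Angew. Math.} \textbf{571} (2004), 145--158.
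\bibitem{HB} D. R. Heath-Brown, The density of rational points on curves and
surfaces, \emph{Ann. of Math.} (2) \textbf{155} (2002), 553--598.
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc., Providence, 2004.
\bibitem{May} J. Maynard, Dense clusters of primes in subsets,
\emph{Compos. Math.} \textbf{152} (2016), 1517--1554.
\bibitem{SP} J.-C. Schlage-Puchta, The irrationality of some number theoretical
series, \emph{Acta Arith.} \textbf{126} (2007), 295--303; arXiv:1105.1451.
\end{thebibliography}
\end{document}
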